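\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Nash's theorem in infinite dimensions]{Isometric approximation of Lipschitz maps, and the exact range of Nash's theorem in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of Nash's isometric embedding theorem holds for Riemannian manifolds modelled on Hilbert space. Every separable Riemannian manifold has a $C^1$ isometric embedding into $\ell_2$, and such embeddings give $C^0$-fine approximations of any Hilbert-valued map with Lipschitz constant less than one. In general no modulus of continuity can be obtained for the derivative, even locally. We construct a complete homogeneous metric on $\ell_2$, with polynomial coefficients of degree two, such that no nonempty open set can be isometrically immersed in a Hilbert space with uniformly continuous derivative. Thus the $C^{1,\alpha}$, smooth and analytic embedding theorems all fail. Every metric on a separable infinite-dimensional manifold acquires this property after an arbitrarily small perturbation.
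\end{abstract}

\maketitle

\section{Introduction and main results}

Every finite-dimensional Riemannian manifold can be realized in a Euclidean space, with the induced metric. Nash proved this first with embeddings of class $C^1$ \cite{Nash1}, and then with embeddings of class $C^\infty$ \cite{Nash2}. The first result, which Kuiper \cite{Kuiper} extended to codimension one, is really an approximation theorem: an embedding which strictly shortens all curves can be uniformly approximated by embeddings which preserve their lengths. The classes $C^{1,\alpha}$ between these two extremes have been studied at length; see for instance \cite{Kallen, CDS}.

For manifolds modelled on a separable infinite-dimensional Hilbert space, the embedding problem without a metric was solved long ago. Eells and Elworthy \cite{EE} showed that every separable manifold of this kind is diffeomorphic to an open subset of its model. Approximation of first order is also available. Moulis \cite{Moulis} approximated $C^1$ maps finely by $C^\infty$ maps. Azagra, Ferrera, L\'opez-Mesas and Rangel \cite{AFLR} proved that a real Lipschitz function on a separable Riemannian manifold can be finely approximated by $C^\infty$ functions, with an arbitrarily small increase of the Lipschitz constant. Related results for Banach spaces, Finsler manifolds and analytic maps can be found in \cite{HJ, JS, Wang}.

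The theorem of \cite{AFLR} bounds the differential of the approximation from above. The strongest control one could ask for, once vector values are allowed, is that the differential be an isometry at every point. Is every separable Riemannian manifold a submanifold of Hilbert space, and if so, how smooth a submanifold? We have not found an answer in the literature for any class of smoothness. In this paper we show that the answer is yes for the class $C^1$, and no for every class that imposes a local modulus of continuity on the derivative.

Our manifolds are connected, metrizable, of class $C^\infty$, and modelled on real Hilbert spaces. A Riemannian metric $g$ is a field of inner products which define the topologies of the tangent spaces. It is smooth unless we call it continuous, and its distance is denoted by $d$. For a $C^1$ map $u$ into a Hilbert space we write
$$
g^u(\xi,\xi)=\|du(\xi)\|^2 .
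$$
We call $u$ an {\em isometric immersion} if $g^u=g$, and an {\em isometric embedding} if it is also a homeomorphism onto its image. Continuity of derivatives always refers to the operator norm.

\begin{thm}\label{positive}
Let $(M,g)$ be a separable Riemannian manifold, let $H$ be a Hilbert space, let $f:M\to H$ satisfy $\Lip(f)<1$, and let $\varepsilon:M\to(0,\infty)$ be continuous. Then there is a $C^1$ isometric embedding $u:M\to H\oplus\ell_2$ such that
$$
\|u(p)-(f(p),0)\|\leq\varepsilon(p)\quad\text{for all } p\in M.
$$
For every $\delta>0$ there is also a $C^\infty$ embedding $u$ which satisfies the same estimate and $(1-\delta)g\leq g^u\leq g$.
\end{thm}

Taking $H=\{0\}$, we see that every separable Riemannian manifold is a $C^1$ submanifold of $\ell_2$. Our main result says that this cannot be improved. The obstruction involves only distances, and it is measured by the following quantity.

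\begin{defn}
Let $U$ be a nonempty open subset of a Riemannian manifold, and let $u$ be any map from $U$ into a Hilbert space. The {\em defect} of $u$ on $U$ is
$$
\Delta(u,U)=\lim_{\tau\to0^+}\ \sup\left\{\left|\frac{\|u(p)-u(q)\|^2}{d(p,q)^2}-1\right| \,:\, p,q\in U,\ 0<d(p,q)<\tau\right\}.
$$
\end{defn}

In finite dimensions a $C^1$ isometric immersion has defect zero on every relatively compact open set.

\begin{thm}\label{main}
There is a complete Riemannian metric $g$ on $\ell_2$ with the following properties.
\begin{enumerate}
\item The map $p\mapsto g_p$ is a continuous polynomial of degree two, and $g$ is left invariant for a two-step nilpotent Lie group structure on $\ell_2$.
\item For every open ball $B$ of radius $r$ in $(\ell_2,g)$, and every map $u$ from $B$ into a Hilbert space,
$$
\Delta(u,B)\geq 10^{-5}\,\frac{r^2}{1+r^2}.
$$
\end{enumerate}
\end{thm}

The order $r^2$ for small balls is the right one, since the inverse of the exponential map has defect $O(r^2)$.

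To pass from defects to derivatives, let $g$ be a Riemannian metric on an open subset $\Omega$ of a Hilbert space $E$. We call a norm ball $B_E(p,r)$ {\em regular} if $B_E(p,2r)\subset\Omega$, and if on $B_E(p,2r)$ the metric is uniformly continuous and satisfies $C^{-1}|\xi|^2\leq g_x(\xi,\xi)\leq C|\xi|^2$ for some $C$. All sufficiently small balls about a point are regular. For $x,y$ in the closure of a regular ball, $d(x,y)$ is small if and only if $|x-y|$ is small, and
\begin{equation}\label{short}
d(x,y)^2=(1+o(1))\,g_x(y-x,y-x)\qquad\text{uniformly as } |x-y|\to0 .
\end{equation}
Indeed, a path from $x$ which is no longer than the segment $[x,y]$ stays within $C|x-y|$ of $x$, and there $g=(1+o(1))g_x$.

\begin{cor}\label{nonash}
For the metric of Theorem \ref{main}, no nonempty open set has an isometric immersion with uniformly continuous derivative into any Hilbert space. In particular, no such set has an isometric immersion of class $C^2$, or of class $C^{1,\alpha}_{\rm loc}$ for any $\alpha>0$.
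\end{cor}
\begin{proof}
Suppose that $u$ is isometric and $Du$ is uniformly continuous on a ball $U$, which we may take regular. Then
$$
u(y)-u(x)=Du(x)(y-x)+o(|y-x|)
$$
uniformly on $U$. Since $\|Du(x)\xi\|^2=g_x(\xi,\xi)$, formula \eqref{short} gives $\Delta(u,U)=0$. This contradicts Theorem \ref{main}. Finally, a $C^2$ map has a Lipschitz derivative near each point.
\end{proof}

The conclusion does not depend on the chart, because changes of coordinates have locally Lipschitz derivatives. The manifold in question is complete, homogeneous and real analytic, so none of these hypotheses can restore Nash's smooth theorem. Even the local analytic embedding theorem of Janet and Cartan fails for it. Moreover, such metrics are found arbitrarily close to any given one.

\begin{thm}\label{generic}
Let $(M,g)$ be a separable infinite-dimensional Riemannian manifold and let $\varepsilon:M\to(0,\infty)$ be continuous. There is a smooth symmetric $2$-tensor $h$, with $0\leq h\leq\varepsilon g$, such that the following holds for all but countably many $s>0$. With respect to $g+sh$, every map from a nonempty open subset of $M$ into a Hilbert space has positive defect. Consequently the conclusion of Corollary \ref{nonash} holds for $g+sh$.
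\end{thm}

Behind these results there is a finite-dimensional one: Nash's theorem admits no estimate independent of the dimension, whatever the codimension.

\begin{thm}\label{finite}
For all large $n$ there is a quadratic polynomial metric $g$ on $\R^n$, with
$|\xi|^2\leq g_x(\xi,\xi)\leq(1+|x|^2)|\xi|^2$, which has the following property. For every $C^1$ isometric immersion $u$ of the closed Euclidean unit ball, endowed with $g$, into a Hilbert space, there are points $x,y$ such that
$$
|x-y|\leq n^{-1/12}\qquad\text{and}\qquad \|Du(x)-Du(y)\|\geq10^{-6}.
$$
\end{thm}

Wells \cite{Wells} and Nemirovski\u{\i} and Semenov \cite{NS} discovered that uniform smoothness is a severe restriction on Hilbert space. Their obstructions concern real functions and uniformly continuous derivatives of order two. Ours is of first order and has a different source. We construct two families of short rotations of a high-dimensional sphere which no Lipschitz Hilbert-valued map can tell apart, but which a quadratic Riemannian metric can.

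Theorem \ref{positive} is proved in Section 2, and Theorems \ref{main}, \ref{generic} and \ref{finite} in Section 3. The two sections are independent.

\section{Proof of the approximation theorem}

The proof has two steps. We first approximate $f$ by a smooth map which still shortens all curves. We then supply the missing part of the metric in countably many orthogonal directions, by Nash's method \cite{Nash1}. His spirals are replaced by an isometric embedding of Hilbert space into a sphere, which comes from Schoenberg's Gaussian kernel \cite{Schoenberg}. Throughout this section $E$ is the model space of $M$.

Both steps use the following variant of the partition of unity in \cite{AFLR}.

\begin{lem}\label{partition}
Let $h$ be a continuous Riemannian metric on $M$, let $\varepsilon:M\to(0,\infty)$ be continuous, and let $0<\kappa<1$. There are charts $\varphi_j:U_j\to B_E(0,3\rho_j)$, positive numbers $\varepsilon_j,C_j$, and $C^\infty$ functions $a_j:M\to[0,1]$, $j\geq1$, such that:
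\begin{enumerate}
\item $(1-\kappa)h\leq g^{\varphi_j}\leq h$ and $\varepsilon_j\leq\varepsilon$ on $U_j$;
\item the supports of the $a_j$ form a locally finite family, $\operatorname{supp}a_j\subset\varphi_j^{-1}(B_E(0,2\rho_j))$, and $\sum_ja_j^2=1$;
\item $\|da_j\|_h\leq C_j$ on $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $p\in M$, take a chart $\varphi$ with $\varphi(p)=0$ and compose it with a linear isomorphism so that $g^\varphi=(1-\kappa/2)h$ at $p$. If $\rho$ is small, then (1) holds on $\varphi^{-1}(B_E(0,3\rho))$, with the constant $\varepsilon(p)/2$, and $\varphi^{-1}(\overline B_E(0,2\rho))$ is closed in $M$. Choose a sequence of these charts such that the sets $V_j=\varphi_j^{-1}(B_E(0,\rho_j))$ cover $M$.

Let $\chi:\R\to[0,\pi/2]$ be smooth, equal to $\pi/2$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $b_j=\chi(|\varphi_j|^2/\rho_j^2)$ on $U_j$ and $b_j=0$ elsewhere. By (1), $\|db_j\|_h$ is bounded. Define
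$$
a_j=\sin b_j\prod_{i<j}\cos b_i .
$$
Then (3) holds, $a_j=0$ on $V_i$ for $j>i$, and $\sum_{j\leq k}a_j^2=1-\prod_{i\leq k}\cos^2b_i$. This gives (2).
\end{proof}

The next lemma is the Hilbert-valued form of the theorem of \cite{AFLR}. Its proof combines the gluing argument of that paper with two known devices, Moulis's truncation of tails \cite{Moulis} and convolution in countably many directions (see \cite{HJ}).

\begin{lem}\label{lipschitz}
Let $f:M\to H$ be $L$-Lipschitz, let $L'>L$, and let $\varepsilon:M\to(0,\infty)$ be continuous. There is a $C^\infty$ map $u_0:M\to H$ with $\|u_0-f\|\leq\varepsilon$ and $\|du_0\|\leq L'$.
\end{lem}
\begin{proof}
We begin with a local claim. If $F:B_E(0,3\rho)\to H$ is $\lambda$-Lipschitz and $\delta>0$, then there is a $C^\infty$ map $G:B_E(0,2\rho)\to H$ with $\|G-F\|\leq\delta$ and $\|DG\|\leq\lambda+\delta$.

Fix an orthonormal basis $(e_n)$ of $E$, write $E_N=\operatorname{span}(e_1,\dots,e_N)$, and let $0<\eta<\rho$. Take independent random variables $\xi_n$ with smooth densities supported in $[-2^{-n}\eta,2^{-n}\eta]$, and set
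$$
\widetilde F(x)=\mathbb E\,F\Big(x+\sum_n\xi_ne_n\Big),\qquad |x|<2\rho .
$$
This map is $\lambda$-Lipschitz and $\|\widetilde F-F\|\leq\lambda\eta$. Its restriction to each $E_N$ is the convolution of a continuous map with a smooth kernel, so it is $C^\infty$.

Put $a=\eta^2e^{-2/\eta}$. Choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,a]$, $\chi=1$ on $[\eta^2,\infty)$ and $0\leq\chi'(s)\leq\eta/s$. For $x=\sum x_ne_n$ define
$$
s_n=\sum_{i\geq n}x_i^2,\qquad R(x)=\sum_n\chi(s_n)\,x_ne_n .
$$
Then $|R(x)|\leq|x|$ and $|R(x)-x|\leq\eta$. Near each point $R$ is a smooth map into some $E_N$. We have
$$
DR(x)y=\sum_n\chi(s_n)y_ne_n+2\sum_n\chi'(s_n)\Big(\sum_{i\geq n}x_iy_i\Big)x_ne_n .
$$
For $|y|\leq1$ the first term has norm at most $1$. The squared norm of the second is at most
$$
4\eta^2\sum_{n:\ a<s_n<\eta^2}\frac{s_n-s_{n+1}}{s_n}\leq4\eta^2\Big(1+\log\frac{\eta^2}{a}\Big)=4\eta^2+8\eta .
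$$
Here we bounded the last term of the sum by $1$ and each of the others by $\log(s_n/s_{n+1})$. Thus $G=\widetilde F\circ R$ satisfies the claim when $\eta$ is small.

Now apply Lemma \ref{partition} with $h=g$. The maps $F_j=f\circ\varphi_j^{-1}$ are $\lambda$-Lipschitz for $\lambda=L(1-\kappa)^{-1/2}$. By the claim there are smooth maps $G_j$ with
$$
\|DG_j\|\leq\lambda+\kappa,\qquad\|G_j-F_j\|\leq\min\{\varepsilon_j,\ 2^{-j-1}\kappa/C_j\}.
$$
The map $u_0=\sum_ja_j^2\,G_j\circ\varphi_j$ is smooth and $\|u_0-f\|\leq\varepsilon$. Since $\sum_ja_j\,da_j=0$,
$$
du_0=\sum_ja_j^2\,d(G_j\circ\varphi_j)+2\sum_ja_j\,da_j\otimes(G_j\circ\varphi_j-f).
$$
Hence $\|du_0\|\leq\lambda+2\kappa$, which is less than $L'$ if $\kappa$ is small.
\end{proof}

\begin{lem}\label{stage}
Let $h$ be a continuous Riemannian metric on $M$ and let $\varepsilon:M\to(0,\infty)$ be continuous. There is a $C^\infty$ embedding $v:M\to\ell_2$ with $\|v\|\leq\varepsilon$ and $\frac14h\leq g^v\leq\frac34h$.
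\end{lem}
\begin{proof}
Let $\mathcal F=\bigoplus_{k\geq0}E^{\otimes k}$, with Hilbert tensor products, and define $w:E\to\mathcal F$ by
$$
w(x)=e^{-|x|^2/2}\big(x^{\otimes k}/\sqrt{k!}\big)_{k\geq0}.
$$
This map is real analytic, and $\langle w(x),w(y)\rangle=e^{-|x-y|^2/2}$. Therefore $\|w\|=1$ and $\|w(x)-w(y)\|^2=2-2e^{-|x-y|^2/2}$. It follows that $w$ is an isometric embedding and that $\langle w,dw\rangle=0$.

Apply Lemma \ref{partition} to the metric $h/2$, with $\kappa=1/2$. Choose $0<\eta_j\leq\varepsilon_j$ with $\sum_j\eta_j^2C_j^2\leq1/2$, and put
$$
v=\big(\eta_j\,a_j\,w(\varphi_j/\eta_j)\big)_{j\geq1}:M\to\bigoplus_j\mathcal F\cong\ell_2 ,
$$
where the $j$th component is zero outside $U_j$. Locally only finitely many components are nonzero, so $v$ is smooth. Also $\|v\|^2=\sum_j\eta_j^2a_j^2\leq\varepsilon^2$. Because $\langle w,dw\rangle=0$,
$$
g^v=\sum_ja_j^2\,g^{\varphi_j}+\sum_j\eta_j^2\,da_j\otimes da_j .
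$$
The first sum lies between $h/4$ and $h/2$, and the second between $0$ and $h/4$.

Finally, suppose that $v(p_k)\to v(p)$, and pick $j$ with $a_j(p)>0$. Taking norms of the $j$th components gives $a_j(p_k)\to a_j(p)$. So $p_k\in U_j$ for large $k$, and $w(\varphi_j(p_k)/\eta_j)\to w(\varphi_j(p)/\eta_j)$. Hence $p_k\to p$, and $v$ is a homeomorphism onto its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Lemma \ref{lipschitz} gives a smooth $u_0:M\to H$ with $\|u_0-f\|\leq\varepsilon/2$ and $\sup\|du_0\|<1$. Then $h_0=g-g^{u_0}$ is a Riemannian metric. Suppose that the Riemannian metric $h_{k-1}$ has been defined. Lemma \ref{stage} gives a smooth embedding $v_k:M\to\ell_2$ with
$$
\|v_k\|\leq2^{-k-1}\varepsilon,\qquad\tfrac14h_{k-1}\leq g^{v_k}\leq\tfrac34h_{k-1}.
$$
Put $h_k=h_{k-1}-g^{v_k}$. This is again a Riemannian metric, and by induction both $h_k$ and $g^{v_k}$ are at most $(3/4)^kg$.

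The maps $u_k=(u_0,v_1,\dots,v_k,0,\dots)$, $k\geq1$, are smooth embeddings into $H\oplus\bigoplus_k\ell_2\cong H\oplus\ell_2$. They are within $\varepsilon$ of $(f,0)$ and satisfy $g^{u_k}=g-h_k$. This proves the last assertion of the theorem. The $u_k$ converge locally uniformly, together with their first derivatives, to $u=(u_0,v_1,v_2,\dots)$. So $u$ is of class $C^1$, it is within $\varepsilon$ of $(f,0)$, and $g^u=g$. It is a homeomorphism onto its image because its component $v_1$ is.
\end{proof}

\section{Proof of the nonembedding theorems}

We first choose $n$ rotation fields on $S^{n-1}$ whose values at each point satisfy Bessel's inequality. A Lipschitz map from the sphere into a Hilbert space is close in $L^2$ to a polynomial map of low degree, and the scalar polynomials of low degree form a space of dimension $e^{o(n)}$. If we split the $n$ rotations at random into two groups, every Lipschitz map will therefore see the two groups alike. On the other hand, Bessel's inequality allows us to lengthen the fields of just one group by a bounded change of the metric.

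The two probabilistic ingredients are familiar in other settings. Random sign tensors of small norm were used by Varopoulos \cite{Varopoulos}, and matrix concentration is used in a similar way for random Cayley graphs \cite{LR} and for spectral sparsification \cite{SS}. We need the following inequality \cite[Theorem 4.1]{Tropp}.

\begin{thm}[Matrix Rademacher inequality]\label{tropp}
Let $W_1,\dots,W_n$ be self-adjoint operators of norm at most $1$ on a Hilbert space of finite dimension $m$, and let $\epsilon_1,\dots,\epsilon_n$ be independent symmetric random signs. Then, for every $t>0$,
$$
\mathbb P\Big(\Big\|\sum_j\epsilon_jW_j\Big\|\geq t\Big)\leq2m\,e^{-t^2/(2n)} .
$$
\end{thm}

\begin{lem}\label{tensor}
For every $n\geq2$ there are skew-symmetric $n\times n$ matrices $A_1,\dots,A_n$, whose off-diagonal entries are $\pm1/(10\sqrt n)$, such that
\begin{equation}\label{bessel}
\sum_{j=1}^n\langle A_jx,y\rangle^2\leq|x|^2|y|^2\qquad\text{for all } x,y\in\R^n .
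\end{equation}
\end{lem}
\begin{proof}
Take independent random signs $t_{jab}$, for $1\leq j\leq n$ and $1\leq a<b\leq n$, and consider the trilinear form
$$
T(z,x,y)=\sum_j\sum_{a<b}t_{jab}\,z_j(x_ay_b-x_by_a).
$$
For unit vectors $z,x,y$, the squares of the coefficients of the $t_{jab}$ add up to at most $1$, by Lagrange's identity. Hoeffding's inequality gives
$$
\mathbb P\big(|T(z,x,y)|>5\sqrt n\big)\leq2e^{-25n/2}.
$$
The sphere $S^{n-1}$ has a $\frac16$-net with at most $13^n$ points, and $2\cdot13^{3n}e^{-25n/2}<1$. So for some choice of signs $|T|\leq5\sqrt n$ on all triples from the net. Then $\|T\|\leq5\sqrt n+\frac12\|T\|$, that is, $\|T\|\leq10\sqrt n$. Define $A_j$ by $\langle A_jx,y\rangle=T(e_j,x,y)/(10\sqrt n)$. Taking the supremum over $z$ gives \eqref{bessel}.
\end{proof}

We fix such matrices for each $n$. By \eqref{bessel} they have norm at most $1$. Let $\sigma$ be the rotation invariant probability on $S^{n-1}$, and put
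$$
\theta=\theta_n=n^{-1/12},\qquad R_j=\exp(\theta A_j)\in SO(n).
$$
Given signs $\epsilon_1,\dots,\epsilon_n$, we define a field of symmetric bilinear forms on $\R^n$ by
$$
q^n_x(y,y)=\sum_{k:\ \epsilon_k=1}\langle A_kx,y\rangle^2 .
$$
For any continuous field $b=(b_x)_{x\in S^{n-1}}$ of symmetric bilinear forms on $\R^n$ we set
$$
\Lambda_n(b)=\frac1n\sum_{j=1}^n\epsilon_j\int b_x(A_jx,A_jx)\,d\sigma(x).
$$
Note that $\Lambda_n$ is linear, that $|\Lambda_n(b)|\leq\sup_x\|b_x\|$, and that $0\leq q^n_x(y,y)\leq|x|^2|y|^2$.

\begin{lem}\label{signs}
There is $n_0$ such that for every $n\geq n_0$ the signs can be chosen with the following two properties.
\begin{enumerate}
\item $\Lambda_n(q^n)\geq10^{-5}$.
\item If $v$ is a map from $S^{n-1}$ into a Hilbert space which is $L$-Lipschitz for the arc length distance, then
$$
\bigg|\frac1n\sum_{j=1}^n\epsilon_j\int\frac{\|v(R_jx)-v(x)\|^2}{\theta^2}\,d\sigma(x)\bigg|\leq9L^2\theta .
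$$
\end{enumerate}
\end{lem}
\begin{proof}
Choose the signs independently at random. We have
$$
\Lambda_n(q^n)=\frac1n\sum_{j,k}\epsilon_j\,\frac{1+\epsilon_k}2\int\langle A_kx,A_jx\rangle^2\,d\sigma ,
$$
and $\int|A_jx|^2d\sigma=(n-1)/(100n)$. Therefore, for $n\geq10$,
$$
\mathbb E\,\Lambda_n(q^n)=\frac1{2n}\sum_j\int|A_jx|^4\,d\sigma\geq\frac12\Big(\frac{n-1}{100n}\Big)^2\geq4\cdot10^{-5}.
$$
Since $\Lambda_n(q^n)\leq1$, property (1) holds with probability at least $3\cdot10^{-5}$.

Let $K=\lfloor n^{1/4}\rfloor$, and let $\mathcal P\subset L^2(\sigma)$ be the span of the spherical harmonics of degree at most $K$. Its dimension is at most $(n+1)^K$. The operators $D_j\phi=\phi\circ R_j-\phi$ on $L^2(\sigma)$ have norm at most $2$. They vanish on constants and preserve both $\mathcal P$ and $\mathcal P^\perp$. Apply Theorem \ref{tropp} to the restrictions of $\frac14D_j^*D_j$ to $\mathcal P$, with $t=n/K$. We obtain
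\begin{equation}\label{low}
\Big|\frac1n\sum_j\epsilon_j\|D_j\phi\|_2^2\Big|\leq\frac4K\,\|\phi\|_2^2\qquad\text{for all }\phi\in\mathcal P,
\end{equation}
except with probability at most $2(n+1)^Ke^{-n/(2K^2)}$. This probability tends to $0$. So for large $n$ we can fix signs which satisfy both (1) and \eqref{low}.

Let $v$ be as in (2). Subtracting a constant, we may assume that $\int v\,d\sigma=0$. The range of $v$ is separable, so $v$ has countably many coordinates $v^i$ in a suitable orthonormal system. Rademacher's theorem, applied to finitely many coordinates at a time, gives $\sum_i|\nabla v^i|^2\leq(n-1)L^2$ almost everywhere. Write $v=\sum_{k\geq1}v_k$, where the coordinates of $v_k$ are spherical harmonics of degree $k$. The corresponding eigenvalue of the Laplacian is $k(k+n-2)\geq k(n-1)$. Hence
$$
\sum_{k\geq1}k\,\|v_k\|_2^2\leq\frac1{n-1}\sum_i\int|\nabla v^i|^2\,d\sigma\leq L^2 .
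$$
Thus $v'=\sum_{k\leq K}v_k$ and $v''=v-v'$ satisfy $\|v'\|_2^2\leq L^2$ and $\|v''\|_2^2\leq L^2/K$. Moreover $\|D_jv\|_2^2=\|D_jv'\|_2^2+\|D_jv''\|_2^2$. We apply \eqref{low} to each coordinate of $v'$, and the bound $\|D_j\|\leq2$ to $v''$. The result is
$$
\Big|\frac1n\sum_j\epsilon_j\|D_jv\|_2^2\Big|\leq\frac{8L^2}K .
$$
For large $n$ we have $8/K\leq9n^{-1/4}=9\theta^3$, which proves (2).
\end{proof}

From now on $n\geq n_0$, and the signs are those of Lemma \ref{signs}. We can already prove the finite-dimensional statement.

\begin{proof}[Proof of Theorem \ref{finite}]
Let $e$ denote the Euclidean metric and take $g=e+q^n$. Consider a $C^1$ map $u$ on the closed unit ball with $\|Du\|\leq L$, and suppose that $\|Du(x)-Du(y)\|\leq\omega$ whenever $|x-y|\leq\theta$. For $x\in S^{n-1}$, integration along the curve $t\mapsto\exp(tA_j)x$ gives
$$
\Big\|\frac{u(R_jx)-u(x)}\theta-Du(x)A_jx\Big\|\leq\omega+L\theta .
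$$
Both vectors have norm at most $L$, so their squared norms differ by at most $2L(\omega+L\theta)$. By Lemma \ref{signs}(2),
$$
|\Lambda_n(g^u)|\leq11L^2\theta+2L\omega .
$$
For the identity map this gives
\begin{equation}\label{flat}
|\Lambda_n(e)|\leq11\theta_n .
\end{equation}
If $g^u=g$, we may take $L=\sqrt2$, and we obtain
$$
10^{-5}\leq\Lambda_n(q^n)=\Lambda_n(g^u)-\Lambda_n(e)\leq33\theta_n+3\omega .
$$
For large $n$ this is impossible with $\omega=10^{-6}$.
\end{proof}

We now put all the dimensions together. Let $X=\bigoplus_{n\geq n_0}\R^n$ be the Hilbert sum, and write $x_n$ for the component of $x\in X$ in $\R^n$. We regard each $\R^n$, with its unit sphere $S^{n-1}$, as a subset of $X$. Let $E$ be a Hilbert space containing $X$ as a closed subspace. For a field $g$ of bilinear forms on $E$, defined on the sphere $p+rS^{n-1}$, we write
$$
\Lambda_n^{p,r}(g)=\Lambda_n\big(x\mapsto g_{p+rx}|_{\R^n}\big).
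$$

\begin{prop}\label{obstruction}
Let $g$ be a Riemannian metric on an open subset $\Omega$ of $E$, and let $B_E(p,r)$ be a regular ball. Let $U\subset\Omega$ be an open set which contains all the spheres $p+rS^{n-1}$. Suppose that $g_{p+rx}(y,y)\leq N|y|^2$ for all $n\geq n_0$, $x\in S^{n-1}$ and $y\in\R^n$. Then every map $u$ from $U$ into a Hilbert space satisfies
$$
\limsup_{n\to\infty}|\Lambda_n^{p,r}(g)|\leq N\,\Delta(u,U).
$$
\end{prop}
\begin{proof}
We may assume that the defect is finite. Let $\delta>\Delta(u,U)$, and define $v(x)=u(p+rx)/r$ on $S^{n-1}$. On sufficiently close pairs of points, $u$ stretches the distance $d$ by a factor of at most $\sqrt{1+\delta}$. By subdividing arcs we see that $v$ is $L$-Lipschitz for the arc length distance, where $L=\sqrt{(1+\delta)N}$ does not depend on $n$.

For $x\in S^{n-1}$ put $z=p+rx$ and $z'=p+rR_jx$. Then $|z'-z-r\theta A_jx|\leq r\theta^2$. By \eqref{short},
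$$
d(z,z')^2=r^2\theta^2\big(g_z(A_jx,A_jx)+o(1)\big)
$$
as $n\to\infty$, uniformly in $j$ and $x$. The definition of the defect now gives
$$
\bigg|\frac{\|v(R_jx)-v(x)\|^2}{\theta^2}-g_z(A_jx,A_jx)\bigg|\leq\delta N+o(1),
$$
again uniformly. We integrate over the sphere and average over $j$ with the signs $\epsilon_j$. By Lemma \ref{signs}(2),
$$
|\Lambda_n^{p,r}(g)|\leq\delta N+9L^2\theta_n+o(1).
$$
Let $n\to\infty$, and then let $\delta$ decrease to $\Delta(u,U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Denote by $A_k^n$ and $\epsilon_k^n$ the matrices and signs chosen in dimension $n$. Let $Z$ be the $\ell_2$ space on the set of pairs $(n,k)$ with $\epsilon_k^n=1$, and define a skew-symmetric bilinear map $\beta:X\times X\to Z$ by
$$
\beta(x,y)=\big(\langle A_k^nx_n,y_n\rangle\big)_{(n,k)} .
$$
By \eqref{bessel},
\begin{equation}\label{q}
q_x(y,y):=|\beta(x,y)|^2=\sum_nq^n_{x_n}(y_n,y_n)\leq|x|^2|y|^2 .
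\end{equation}
The product
$$
(x,z)\cdot(x',z')=\big(x+x',\ z+z'+\beta(x,x')\big)
$$
makes $E=X\oplus Z\cong\ell_2$ a two-step nilpotent Lie group. The forms $dx$ and $dz-\beta(x,dx)$ are invariant under left translations, and hence so is the quadratic polynomial metric
$$
g=|dx|^2+|dz-\beta(x,dx)|^2 .
$$
At the point $(x,z)$, the norm defined by $g$ is equivalent to the norm of $E$, with constant $1+|x|$. Thus every norm ball is regular. The coordinate $x$ is $1$-Lipschitz for $d$, so $d$ is equivalent to the norm distance on $d$-bounded sets. In particular $g$ is complete. This proves (1).

By left invariance it suffices to prove (2) for the ball $B$ of radius $r$ centered at $0$. Since $\beta(x,x)=0$, the segment from $0$ to $(x,0)$ has length $|x|$. So $B$ contains the spheres $\rho S^{n-1}\subset X$ for every $0<\rho<r$. For $x\in S^{n-1}$ and $y\in\R^n$ we have
$$
g_{\rho x}(y,y)=|y|^2+\rho^2q^n_x(y,y)\leq(1+\rho^2)|y|^2 .
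$$
Lemma \ref{signs}(1) and \eqref{flat} give
$$
\Lambda_n^{0,\rho}(g)=\Lambda_n(e)+\rho^2\Lambda_n(q^n)\geq10^{-5}\rho^2-11\theta_n .
$$
By Proposition \ref{obstruction}, $10^{-5}\rho^2\leq(1+\rho^2)\Delta(u,B)$. It only remains to let $\rho$ increase to $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
By the theorem of Eells and Elworthy \cite{EE} quoted in the introduction, we may assume that $M$ is an open subset of $X$. Let $q$ be as in \eqref{q}. Using a partition of unity, choose a smooth $\psi:M\to(0,\infty)$ so small that $h=\psi q$ satisfies $h\leq\varepsilon g$.

Consider the pairs $(p,r)$, with $p$ in a fixed countable dense subset of $M$ and $r>0$ rational, such that $B_X(p,r)$ is regular for $g$ and such that, on $B_X(p,2r)$, the tensor $h$ is uniformly continuous and
$$
|\psi-\psi(p)|\leq10^{-6}\psi(p).
$$
The balls $B_X(p,r)$ are then regular for every metric $g+sh$ with $s>0$. Every nonempty open subset of $M$ contains $B_X(p,2r)$ for one of these countably many pairs.

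Fix such a pair. The components $p_n$ of $p$ tend to $0$. Hence, uniformly for $x\in S^{n-1}$ and for $y$ in the unit ball of $\R^n$,
$$
q_{p+rx}(y,y)=q^n_{p_n+rx}(y,y)=r^2q^n_x(y,y)+o(1).
$$
Since $0\leq q^n_x(y,y)\leq1$ there, Lemma \ref{signs}(1) yields
$$
\liminf_{n\to\infty}\Lambda_n^{p,r}(h)\geq(10^{-5}-10^{-6})\,r^2\psi(p)>0 .
$$
By linearity, there is at most one $s$ for which $\Lambda_n^{p,r}(g+sh)\to0$. Discard these values of $s$, at most one for each pair.

Let $s>0$ be any other value. If a map on a nonempty open set $U$ had defect zero for $g+sh$, we could choose a pair with $B_X(p,2r)\subset U$. Proposition \ref{obstruction} would give $\Lambda_n^{p,r}(g+sh)\to0$, a contradiction. The last assertion of the theorem follows as in Corollary \ref{nonash}.
\end{proof}

The argument works for every smooth positive function $\psi$. On the unit ball of $X$ with the Poincar\'e metric, take $\psi(x)=\exp(-1/(1-|x|^2))$. Then $h$ and its first two covariant derivatives are bounded. Small values of $s$ therefore give complete simply connected manifolds whose sectional curvatures are as close to $-1$ as we wish, and which have no smooth isometric immersion into a Hilbert space, even locally.

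\end{document}
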